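\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tom}{\tilde\omega}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\ \rule{5pt}{5pt}\par\medskip}

\begin{document}

\begin{center}
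{\LARGE\bf Foliations by compact curves on locally\\[3mm]
conformally K\"ahler manifolds}\\[5mm]

{\bf Keywords:} Locally conformally K\"ahler manifold, compact foliation,
periodic orbit conjecture, Vaisman manifold.

{\bf 2020 Mathematics Subject Classification:} 53C55, 32M25, 57R30.\\[4mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.12\linewidth}
\begin{minipage}[t]{0.74\linewidth}
{\bf Abstract}\\
A foliation with compact leaves on a compact manifold is stable if the
volumes of its leaves are bounded. Compact holomorphic foliations on
K\"ahler manifolds are known to be stable. We prove that every holomorphic
foliation by compact curves on a compact locally conformally K\"ahler
(LCK) manifold is stable. This is the holomorphic periodic orbit conjecture
for LCK manifolds. If the manifold is not K\"ahler, we show that it admits
a Vaisman metric, and that the leaves are the orbits of an elliptic curve.
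We also prove stability for K\"ahler leaves of any dimension.
\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Compact foliations and locally conformally K\"ahler structures}

A Hermitian manifold $(M,\omega)$ of complex dimension $n\geq 2$ is
{\bf locally conformally K\"ahler} (LCK) if $d\omega=\theta\wedge\omega$
for a closed one-form $\theta$, the {\bf Lee form}. It is {\bf strict} if
$\theta$ is not exact. In this paper LCK manifolds are compact and
connected. Foliations are holomorphic and non-singular, and their leaves
have positive dimension.

We study foliations all of whose leaves are compact.

\begin{definition}
Such a foliation is called {\bf compact}. A compact foliation on a compact
manifold is {\bf stable} if the volumes of its leaves are bounded.
\end{definition}

Stability is equivalent to the finiteness of all holonomy groups, and also
to the Hausdorff property of the leaf space \cite{Ep2}. The periodic orbit
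conjecture asserted that every foliation of a closed manifold by circles
is stable. Epstein proved it in dimension three \cite{Ep1}, and Sullivan
disproved it in dimension five \cite{Su}. Its holomorphic version goes back
to Haefliger and Holmann (see \cite{Ho}). We address it in the LCK class.

\begin{question}\label{q:main}
Is a foliation by compact complex curves on an LCK manifold always stable?
\end{question}

Compact holomorphic foliations are stable in codimension one, by Kaup
\cite{Ka}, and on K\"ahler manifolds, by Edwards--Millett--Sullivan
\cite{EMS} and Holmann \cite{Ho}. M\"uller found an unstable one on a
non-compact threefold \cite{Mu}. The K\"ahler case rests on the fact that
the volume of a leaf depends only on its homology class. On an LCK manifold
this fails: the fibers of the elliptic fibration of a classical Hopf
manifold are homologous to zero.

Nevertheless, Question \ref{q:main} has a positive answer in all dimensions.

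\begin{theorem}
Every foliation by compact curves on an LCK manifold is stable.
\end{theorem}

\pf See Theorem \ref{t:stable}. \epf

In the strict case these foliations can be described completely.

\begin{theorem}
Let $M$ be a strict LCK manifold foliated by compact curves. Then the
leaves are the orbits of a locally free holomorphic action of an elliptic
curve, and $M$ admits a Vaisman metric.
\end{theorem}

\pf See Theorem \ref{t:vaisman}. \epf

\subsection{Positive currents and the Lee class}

The proof combines two arguments, which we outline here.

On the K\"ahler covering of $M$, write $\theta=-d\phi$. The form $dd^c\phi$
descends to $M$, and its Bott--Chern class contains a positive current
$dd^cu$. This current is exact, so it vanishes along almost every leaf of a
foliation by compact curves. Positivity then forces its mixed coefficients
to vanish too. Hence the leafwise derivative $\eta=\partial u$ is
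holomorphic on the whole of $M$, even where the foliation might be
unstable. The periods of $\eta$ are constant in families, so
$\sqrt{-1}\,\eta\wedge\bar\eta$ can play the part of a K\"ahler form. This
works outside the analytic set $A$ of leaves on which $\eta$ vanishes.

The leaves in $A$ lift to compact curves in the K\"ahler covering. For
these we use the method of \cite[Lemma 3.1]{OVV1}: a volume which is locally
constant cannot be rescaled by the monodromy. The set $A$ may be reducible,
so the leaves have to be counted with multiplicities which agree on all its
components. We obtain them from the Zariski closure of the linear holonomy.
It follows that $\theta$ is exact near $A$, and then that $A$ is empty if
$M$ is strict.

\subsection{Leaves of higher dimension}

Stability also holds when the leaves are of K\"ahler type, whatever their
dimension (Corollary \ref{c:kahler}). We do not settle the case of
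non-K\"ahler leaves of dimension $p$ with $2\leq p\leq n-2$, where we have
no substitute for $\eta$.

\begin{question}
Is every compact foliation on an LCK manifold stable?
\end{question}

\section{Stability of compact foliations on LCK manifolds}

We first fix the notation. We normalize $d^c$ so that
$dd^c=\sqrt{-1}\,\partial\bar\partial$. Let $\tilde M\to M$ be the smallest
covering on which $\theta$ is exact. Its deck group $\Gamma$ is isomorphic
to the group of periods of $\theta$, hence it is free abelian of finite
rank. On $\tilde M$, write $\theta=-d\phi$ and $\tom=e^\phi\omega$. Then
$\tom$ is a K\"ahler form, and
\begin{equation}\label{e:chi}
\gamma^*\tom=\chi(\gamma)\tom,\qquad
\gamma^*\phi=\phi+\log\chi(\gamma)\qquad(\gamma\in\Gamma)
\end{equation}
for an injective character $\chi:\Gamma\to\R^{>0}$.

\begin{definition}
A {\bf Lee potential} is a plurisubharmonic (psh) function
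$u\not\equiv-\infty$ on $\tilde M$ such that $u-\phi$ is
$\Gamma$-invariant. We always subtract a constant so that $u\leq\phi$.
\end{definition}

An LCK metric is {\bf Vaisman} if its Lee form is parallel and non-zero.

\begin{example}
On the Hopf manifold $(\C^n\setminus 0)/\langle 2\rangle$, the metric
$|z|^{-2}dd^c|z|^2$ is Vaisman and $\log|z|^2$ is a Lee potential. The lines
through the origin give a stable foliation by elliptic curves.
\end{example}

\begin{definition}
As in \cite{OVV1}, a submanifold $L\subset M$ is called {\bf IGCK}
(of induced globally conformally K\"ahler type) if $\theta|_L$ is exact.
\end{definition}

\begin{remark}\label{r:vaisman}
Vaisman proved that an LCK metric on a compact manifold of K\"ahler type
has exact Lee form \cite{Va}. Thus a compact submanifold of K\"ahler type
and of dimension at least $2$ is IGCK. The example above shows that a curve
need not be.
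\end{remark}

\begin{remark}\label{r:reeb}
We shall use two standard facts about a holomorphic foliation. We write
$L_x$ for the leaf through $x$, and $\Hol(L)$ for the holonomy group of $L$.

(i) There are leaves with trivial holonomy, and they form a set of full
measure. Indeed, every other leaf meets the fixed locus of one of countably
many non-identical holonomy maps with connected domains.

(ii) By Reeb's stability theorem, the union of the compact leaves with
finite holonomy is open. Each of these leaves has a saturated neighbourhood
with a finite unramified covering $\N$ on which the foliation is given by a
proper holomorphic submersion $\pi:\N\to D$ with connected fibers. Here $D$
is a connected transversal, and $\pi^{-1}(y)$ covers $L_y$ with degree
$|\Hol(L_y)|$. We call $\pi$ a {\bf local model}.
\end{remark}

Here are our two main results.

\begin{theorem}\label{t:stable}
Let $\F$ be a foliation by compact curves on an LCK manifold $M$. Then all
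leaves of $\F$ have finite holonomy, and their volumes are bounded. If $M$
is strict, no leaf is IGCK.
\end{theorem}

\pf It follows Lemma \ref{l:A}. \epf

\begin{theorem}\label{t:vaisman}
Let $\F$ be a foliation by compact curves on a strict LCK manifold $M$.
Then its leaves are the orbits of a locally free holomorphic action of an
elliptic curve. There is an exact semipositive $(1,1)$-form $\omega_0$ on
$M$ with kernel $T\F$, and a Vaisman metric whose Lee form is cohomologous
to $\theta$.
\end{theorem}

\pf See the end of Section \ref{s:proofs}. \epf

\begin{corollary}
If a strict LCK manifold is foliated by compact curves, then every
irreducible compact curve in it is a leaf. In particular, the foliation is
unique.
\end{corollary}

\pf The integral of $\omega_0$ over a compact curve is zero, so the curve
is tangent to $\ker\omega_0$. \epf

\begin{corollary}\label{c:kahler}
A compact foliation on an LCK manifold whose leaves are of K\"ahler type is
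stable.
\end{corollary}

\pf For curves this is Theorem \ref{t:stable}. Otherwise the leaves are
IGCK by Remark \ref{r:vaisman}, and Proposition \ref{p:igck} applies to a
leaf with trivial holonomy. \epf

\begin{remark}
(i) The closest earlier results concern fibrations. Ornea, Parton and
Vuletescu studied holomorphic submersions from LCK manifolds with a
K\"ahler fiber, and related the strict ones to Vaisman manifolds
\cite{OPV}. LCK manifolds of algebraic codimension one are studied in
\cite{APV} and \cite{OVV2}. In these papers a compact parameter space for
the fibers is available from the start. Theorem \ref{t:stable} produces
such a space, and Theorem \ref{t:vaisman} is the counterpart of their
results for foliations.

(ii) The positivity of the class of $dd^c\phi$ was conjectured by Ornea and
Verbitsky \cite{OV}. Gentili and Otiman proved the closely related
statement that strict LCK manifolds have no strongly Gauduchon metrics
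\cite{GO}. We need Lee potentials also on resolutions of subvarieties,
where the metric degenerates. For this reason we include a proof of their
existence (Proposition \ref{p:lee}), without claiming priority for it.
\end{remark}

\section{The proofs}\label{s:proofs}

Up to and including Proposition \ref{p:igck}, we let $Y$ be a compact
connected complex manifold of dimension $m\geq1$, and $f:Y\to M$ a
holomorphic map to an LCK manifold which is an immersion at some point. The
pullbacks of $\omega$ and $\theta$ are denoted by the same letters. Thus
$\omega\geq0$ and $\int_Y\omega^m>0$. We define $\tilde Y$, $\Gamma$,
$\phi$, $\tom$, $\chi$ and Lee potentials for $Y$ as we did for $M$.

\begin{proposition}\label{p:lee}
There is a Lee potential on $\tilde Y$.
\end{propos%
ition}

\pf The form $\rho=dd^c\phi$ descends to an exact form on $Y$. We have to
find a positive current $\rho+dd^cv$ on $Y$. This is clear if $m=1$ or if
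$\Gamma$ is trivial, so let $m\geq2$ and $r=\operatorname{rk}\Gamma\geq1$.

By Lamari's lemma \cite[Lemme 3.3]{La}, such a current exists provided that
$\int_Y\rho\wedge g^{m-1}\geq0$ for all Hermitian forms $g$ with
$dd^c(g^{m-1})=0$. Suppose that the integral is negative for one such $g$.
The image of the operator $\tr_g dd^c$ consists of the functions with zero
mean with respect to $g^m$. Hence there are $v\in C^\infty(Y)$ and a
constant $\delta>0$ such that $\psi=\phi+v$ satisfies
$\tr_g dd^c\psi=-\delta$. For small $s\in(0,1)$ we get
$\tr_g dd^ce^{s\psi}\leq-\frac12 s\delta e^{s\psi}$. Since
$\tr_g\tom\leq Ce^\psi$, there is $K>0$ with
\begin{equation}\label{e:super}
\tr_g(\tom+K\,dd^ce^{s\psi})<0\quad\text{on }\{\psi\leq0\}.
\end{equation}

1. {\em An envelope.} Put $h=K\min(e^{s\psi},1)$. Fix a smooth function
$\tau:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$,
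and put $w=K\tau(\phi-t_0)$. The forms $d\phi\wedge d^c\phi$ and $dd^c\phi$
are pulled back from $M$, so they are bounded by multiples of $\omega$.
Therefore, for $t_0>0$ large, $\tom_w:=\tom+dd^cw\geq0$ and $w\leq h$.

Let $G$ be the largest $\tom$-psh function on $\tilde Y$ with $G\leq h$.
Then $w\leq G\leq h$, and so
\begin{equation}\label{e:G}
0\leq G-w\leq Ke^{s\psi},\qquad G=w=K\ \text{ on }\{\phi\geq t_0+1\}.
\end{equation}
We use the Bedford--Taylor calculus for bounded psh functions
\cite{BT,GZ}, with $\tom_G=\tom+dd^cG$. By balayage, $\tom_G^m=0$ on
$\{G<h\}$. At a point of $\{G=h\}\cap\{\psi<0\}$, the smooth function $h$
would touch $G$ from above. This would give $\tom+dd^ch\geq0$ there,
contrary to \eqref{e:super}. So $\{G=h\}\subset\{\psi\geq0\}\cap\{G=K\}$.
On $\{G=K\}$ we have $\tom_G^m\leq\tom_{\max(G,K)}^m=\tom^m$, by Demailly's
inequality for the maximum of two psh functions. Consequently,
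\begin{equation}\label{e:deficit}
\tom^m-\tom_G^m\geq{\bf 1}_{\{\psi<0\}}\,\tom^m.
\end{equation}

2. {\em Integration by parts.} Complete $\log\chi$ to a basis of
$\operatorname{Hom}(\Gamma,\R)\subset H^1(Y,\R)$. We obtain smooth functions
$\phi_2,\dots,\phi_r$ with $\Gamma$-invariant differentials, such that
$(\phi,\phi_2,\dots,\phi_r):\tilde Y\to\R^r$ is equivariant for an
embedding of $\Gamma$ as a lattice. This map is proper. For large $R$ and
$\ell$, put
\[
\kappa=\tau(\phi+R)\,b(\phi_2/\ell,\dots,\phi_r/\ell),
\]
where $b\geq0$ is smooth, has compact support and equals $1$ on
$[-1,1]^{r-1}$. If $r=1$, take $b=1$. Define closed positive currents
\[
S=\sum_{j=0}^{m-1}\tom_G^j\wedge\tom_w^{m-1-j},\qquad
S'=\sum_{j=0}^{m-1}\tom_w^j\wedge\tom^{m-1-j}.
\]
By \eqref{e:G}, all the integrands below have compact support, and
\begin{equation}\label{e:parts}
\int\kappa\,(\tom_G^m-\tom^m)
=\int(G-w)\,dd^c\kappa\wedge S-\int d\kappa\wedge d^cw\wedge S'.
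\end{equation}

Fix a relatively compact fundamental domain for $\Gamma$. On those of its
translates which meet $\{\phi\leq t_0+1\}$, the $g$-masses of $S$ and $S'$
are uniformly bounded. This follows from the Chern--Levine--Nirenberg
inequality, because $0\leq w\leq G\leq K$ and, by \eqref{e:chi}, $\tom$ has
uniformly bounded local potentials near these translates.

We have $dd^c\kappa=b\,dd^c\tau(\phi+R)+O(1/\ell)$. The first term is
supported in $\{-R\leq\phi\leq1-R\}$, where $G-w=O(e^{-sR})$, and its
support meets $O(\ell^{r-1})$ translates. On the support of $dw$ we have
$d\kappa=O(1/\ell)$. Hence the absolute value of \eqref{e:parts} is at most
\[
Ce^{-sR}\ell^{r-1}+C_R\,\ell^{r-2},
\]
where $C$ depends neither on $R$ nor on $\ell$, and $C_R$ does not depend
on $\ell$.

Now fix a sufficiently wide slab $\{-R_1\leq\phi\leq-R_2\}$ inside
$\{\psi<0\}$. For $R$ and $\ell$ large, it contains at least $c\ell^{r-1}$
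translates on which $\kappa=1$, and their $\tom$-volumes are bounded below.
By \eqref{e:deficit}, the absolute value of \eqref{e:parts} is at least
$c'\ell^{r-1}$, with $c'>0$ independent of $R$ and $\ell$. Taking first $R$
and then $\ell$ large, we reach a contradiction. \epf

The next two lemmas hold for any foliation on a compact complex manifold.
They are variants of classical arguments (compare \cite{Ep2,Ho,Pe}).

\begin{lemma}\label{l:hol}
Let $L$ be a compact leaf and $T$ a transversal through $x\in L$. Let
$T_N\subset T$ be the set of points whose leaves meet $T$ in at most $N$
points. Then there is a subgroup of finite index in $\pi_1(L,x)$ whose
holonomy germs fix the germ of $T_N$ at $x$ pointwise. In particular, if
$x$ lies in the closure of the interior of $T_N$, then $\Hol(L)$ is finite.
\end{lemma}

\pf Let $\Phi$ be the free group on a finite generating set of
$\pi_1(L,x)$, and choose injective representatives for the holonomies of
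the generators. The intersection $\Phi_0$ of all subgroups of index at most
$N$ has finite index in $\Phi$. So it is generated by finitely many words,
of length at most $k$, say. Choose a connected neighbourhood $T'$ of $x$ on
which all words of length at most $k+N$ are defined.

For $y\in T'\cap T_N$, let $O_j$ be the set of images of $y$ under the
words of length at most $j$. Then $O_j=O_{j+1}$ for some $j<N$. The
generators permute this set, which has at most $N$ elements. Hence the
generators of $\Phi_0$ fix $y$. The last assertion follows from the
identity theorem on $T'$. \epf

\begin{lemma}\label{l:proper}
Let $U$ be a connected component of the union of the compact leaves with
finite holonomy. Let $p$ be the dimension of the leaves, and $\omega$ a
$(1,1)$-form which is positive along all leaves. Then
\[
V(x)=|\Hol(L_x)|\int_{L_x}\omega^p
\]
is continuous on $U$, and the sets $\{V\leq c\}\subset U$ are compact.
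\end{lemma}

\pf In a local model $V=\pi_*\omega^p$, so $V$ is continuous. Let $x_j\in U$
converge to a point $x$, with $V(x_j)\leq c$. Fix a finite atlas of flow
boxes whose plaques have volumes bounded below. There is $N$ such that each
leaf in $\{V<c+1\}$ has at most $N$ plaques in each box. If $L_x$ had more
than $N$ plaques in some box, so would $L_{x_j}$ for large $j$. Hence $L_x$
has finitely many plaques, and is compact. Lemma \ref{l:hol}, applied to
the open set $\{V<c+1\}$, shows that $\Hol(L_x)$ is finite. Thus $x\in U$.
\epf

The following proposition extends the fibration lemma
\cite[Lemma 3.1]{OVV1}. The Lee potential replaces the assumption that a
global fibration is given. For K\"ahler manifolds it is Pereira's global
stability theorem \cite{Pe}.

\begin{proposition}\label{p:igck}
Let $\F$ be a foliation on $Y$ such that $f$ is an immersion on each leaf.
Suppose that $\theta$ is exact on some compact leaf with finite holonomy.
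Then $\theta$ is exact on $Y$, all leaves are compact with finite holonomy,
and their volumes are bounded.
\end{proposition}

\pf Let $U$ be the component, as in Lemma \ref{l:proper}, which contains
the given leaf, and let $\tilde U$ be its preimage in $\tilde Y$. The local
models show that $\theta$ is exact on every leaf in $U$. So the leaf
$\tilde L_x$ through a point $x\in\tilde U$ maps isomorphically onto a leaf
$L_x$ in $U$. By Stokes' theorem, the function
\[
a(x)=|\Hol(L_x)|\int_{\tilde L_x}\tom^p
\]
is locally constant on $\tilde U$. By \eqref{e:chi}, it satisfies
$\gamma^*a=\chi(\gamma)^pa$.

Let $u\leq\phi$ be a Lee potential. Then $\sigma=u-\frac1p\log a$ descends
to a psh function on $U$, not identically $-\infty$. Since $u$ is constant
on the compact manifold $\tilde L_x$,
\[
V(x)=|\Hol(L_x)|\int_{\tilde L_x}e^{-p\phi}\tom^p
\leq e^{-pu(x)}a(x)=e^{-p\sigma(x)}.
\]
By Lemma \ref{l:proper}, the sets $\{\sigma\geq c\}$ are compact. So
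$\sigma$ attains its maximum, and is constant. Then $V$ is bounded, $U$ is
compact, and $U=Y$. Finally, $u=\sigma+\frac1p\log a$ is constant on
$\tilde Y$, which forces $\chi\equiv1$. \epf

From now on, $\F$ is a foliation by compact curves on the LCK manifold $M$.

\begin{lemma}\label{l:eigen}
All eigenvalues of the linear holonomy of $\F$ have modulus one.
\end{lemma}

\pf Otherwise, some holonomy germ $h$ of a transversal $(T,x)$ has an
eigenvalue of modulus less than one. The stable manifold theorem gives a
point $y\neq x$ with $h^k(y)\to x$. Then $L_y\cap T$ has an accumulation
point in $T$, which is impossible for a compact leaf. \epf

\begin{lemma}\label{l:eta}
There is a holomorphic section $\eta$ of the line bundle $T^*\F$ on $M$
such that $2\Re\eta+\theta$ is exact on every leaf.
\end{lemma}

\pf 1. Let $u$ be a Lee potential. Take a flow box $\Delta\times T$ in
$\tilde M$, with coordinates $(z,t)$ and plaques $\Delta\times\{t\}$. For
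almost all $t$, the function $u$ is not identically $-\infty$ on the
corresponding leaf $\tilde L$. Then $dd^c(u|_{\tilde L})$ descends to a
positive measure on a compact leaf $L\subset M$. Its total mass is
$\int_L dd^c\phi=0$, so $u|_{\tilde L}$ is harmonic. By Fubini's theorem,
$u_{z\bar z}=0$ as a distribution.

The complex Hessian of $u$ is a semipositive matrix of measures, so
$u_{z\bar t_j}=0$ for all $j$ as well. Hence $u_z$ is holomorphic, and
\begin{equation}\label{e:split}
u(z,t)=u(0,t)+2\Re\int_0^z u_z(\zeta,t)\,d\zeta.
\end{equation}
This holds everywhere, because psh functions which agree almost everywhere
are equal. In particular $u|_T\not\equiv-\infty$. The leafwise forms
$u_z\,dz$ glue together and are $\Gamma$-invariant. They define $\eta$.

2. We compute the periods of $\eta$. Some care is needed, since $u$ may be
$-\infty$ on a given leaf. Let $c$ be a loop in a leaf, based at $0\in T$,
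with holonomy $h$. Let $c_t$ be the nearby leafwise path from $t$ to
$h(t)$. By \eqref{e:split} and \eqref{e:chi},
\[
u(h(t))=u(t)+P(t),\qquad P(t)=2\Re\int_{c_t}\eta+\int_c\theta.
\]
We must show that $P(0)=0$. If not, then after reversing $c$ if necessary,
$P\geq\epsilon>0$ near $0$. Let $\delta>0$. By Lemma \ref{l:eigen}, there
is a Hermitian norm for which $\|h(t)\|\leq(1+\delta)\|t\|$ near $0$. The
function $\mu(s)=\sup_{\|t\|\leq s}u(t)$ then satisfies
$\mu((1+\delta)s)\geq\mu(s)+\epsilon$ for all small $s$. So the Lelong
number of $u|_T$ at $0$ is at least $\epsilon/\log(1+\delta)$. This number
is finite and independent of the norm, while $\delta$ is arbitrary. This is
a contradiction. \epf

Let $A\subset M$ be the union of the IGCK leaves. A holomorphic one-form on
a compact curve vanishes if its real part is exact. By Lemma \ref{l:eta},
$A$ is therefore the union of the leaves on which $\eta\equiv0$. In a flow
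box it is defined by the vanishing of all Taylor coefficients of $\eta$
with respect to $z$. Thus $A$ is a closed analytic subset of $M$.

\begin{lemma}\label{l:A}
The Lee form is exact on a neighbourhood of $A$.
\end{lemma}

\pf 1. {\em The leaves in $A$ have bounded volume.} In a flow box, $A$ is
the product of the disc $\Delta$ with an analytic subset of the
transversal. The same is then true of each irreducible component $A_0$ of
$A$. Let $f:Y\to A_0$ be the resolution of singularities which commutes
with smooth morphisms \cite[Theorem 3.45]{Ko}. Over a flow box, $Y$ is
again a product with $\Delta$. So $Y$ carries a non-singular foliation by
curves, whose leaves are immersed by $f$ into leaves of $\F$.

Over the regular part of $A_0$ these leaves are compact, and $\theta$ is
exact on them. One of them has trivial holonomy in $Y$, by Remark
\ref{r:reeb}. By Proposition \ref{p:igck}, all leaves in $Y$ are compact
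and of bounded volume. Each leaf in $A_0$ is covered by one of them.

2. {\em Multiplicities.} For a leaf $L$, let $\lambda_L$ be its linear
holonomy representation in $M$, and $H_L\subset GL(n-1,\C)$ the Zariski
closure of its image. Let $\nu(L)$ be the number of connected components of
$H_L$. This number depends only on the character of $\lambda_L$. Indeed,
passing to the semisimplification replaces $H_L$ by its quotient by a
unipotent group, and unipotent groups are connected.

Fix a leaf $L\subset A$ and a tubular neighbourhood $W\to L$ whose fiber
over $x\in L$ is a transversal $T$. Let $\Pi\subset\pi_1(L,x)$ be the
preimage of the identity component $H_L^0$. It has index $\nu(L)$, and
$\lambda_L(\Pi)$ is Zariski dense in $H_L^0$.

By Step 1 and Lemma \ref{l:hol}, $\pi_1(L,x)$ acts on the reduced germ
$(A\cap T,x)$ through a finite group $Q$. By Cartan's linearization lemma,
$Q$ acts faithfully on the Zariski tangent space of this germ. The group
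$H_L$ preserves this space and acts on it with finite image, so $H_L^0$
acts trivially. It follows that $\Pi$ acts trivially on the germ.

Let $A'$ be a small $Q$-invariant neighbourhood of $x$ in $A\cap T$. As in
Reeb's theorem, the leaf $L_y$ through $y\in A'$ stays in $W$, and
$L_y\to L$ is the covering associated with the stabilizer
$\Pi_y\supset\Pi$ of $y$. We claim that, for $y\in A'$ close to $x$,
\begin{equation}\label{e:nu}
\nu(L_y)=[\Pi_y:\Pi].
\end{equation}

The fixed sets in $A'$ of the elements of $Q$ form a finite family of
analytic sets. If $y$ is close enough to $x$, then in each of these sets
which contains $y$, the points $x$ and $y$ lie in the same connected
component. Let $c\in\Pi_y$, and let $B\subset A'$ be the fixed set of its
image in $Q$. The holonomy $h_c$ is defined near each point of $A'$. For
$y'\in B$, the matrix $dh_c(y')$ belongs to the linear holonomy group of
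$L_{y'}$. Its characteristic polynomial depends holomorphically on $y'$,
and its roots lie on the unit circle by Lemma \ref{l:eigen}. By the open
mapping theorem, this polynomial is locally constant on $B$. Thus
$\lambda_{L_y}$ and $\lambda_L|_{\Pi_y}$ have the same character. The
Zariski closure of $\lambda_L(\Pi_y)$ has $[\Pi_y:\Pi]$ components, which
proves \eqref{e:nu}.

3. {\em Monodromy.} On the preimage $\tilde A\subset\tilde M$ of $A$, put
\[
a(x)=\nu(L_x)\int_{\tilde L_x}\tom .
\]
In the setting of Step 2, $\theta$ is exact on $W$, so $W$ lifts to
$\tilde M$. The leaf $L_y$ is homologous in $W$ to
$[\pi_1(L,x):\Pi_y]\cdot L$. Together with \eqref{e:nu}, this shows that
$a$ is locally constant on $\tilde A$. On the other hand,
$\gamma^*a=\chi(\gamma)a$.

A loop in $A$ lifts to a path in $\tilde A$ from some point $x$ to
$\gamma x$. Then $a(\gamma x)=a(x)$, so $\chi(\gamma)=1$. Hence all periods
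of $\theta$ on $A$ vanish. A compact analytic subset is a deformation
retract of one of its neighbourhoods, and the lemma follows. \epf

\noindent{\bf Proof of Theorem \ref{t:stable}.} If $\theta$ is exact, apply
Proposition \ref{p:igck} to a leaf with trivial holonomy. Assume now that
$M$ is strict. Let $U$ be a connected component of the union of the leaves
with finite holonomy. By Proposition \ref{p:igck}, $U\cap A=\emptyset$. In
particular $A\neq M$, and $M\setminus A$ is connected and dense.

In a local model, the periods of $\eta$ along the fibers are holomorphic
functions on $D$. Their real parts are constant by Lemma \ref{l:eta}, so
the periods themselves are constant. By Riemann's bilinear relations,
\[
e=|\Hol(L)|\int_L\sqrt{-1}\,\eta\wedge\bar\eta
\]
is the same for all leaves $L\subset U$.

Let $x\in\bar U\setminus A$. The form $\eta$ does not vanish identically on
the plaque through $x$. So in a small flow box $\Delta\times T$ around $x$,
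the integral of $\sqrt{-1}\,\eta\wedge\bar\eta$ over each plaque is at least
some $c_0>0$. Hence every leaf in $U$ meets $T$ in at most $e/c_0$ points.
By Lemma \ref{l:hol}, $\Hol(L_x)$ is finite, and $x\in U$. Thus $U$ is open
and closed in $M\setminus A$, and $U=M\setminus A$.

Suppose that $A\neq\emptyset$. By Lemma \ref{l:A}, $\theta$ is exact on an
open neighbourhood $W$ of $A$. The function $V$ of Lemma \ref{l:proper} is
bounded by some $c$ on the compact set $M\setminus W$. Since $\{V\leq c\}$
is compact and $U$ is not, there is a leaf in $U$ on which $V>c$. This leaf
lies in $W$, so it is IGCK. This contradicts $U\cap A=\emptyset$.

Therefore $A=\emptyset$ and $U=M$, and the continuous function $V$ is
bounded. \epf

\noindent{\bf Proof of Theorem \ref{t:vaisman}.} By Theorem \ref{t:stable},
every leaf has a local model, and $\eta$ vanishes identically on no leaf.
By Lemma \ref{l:eta}, there is a unique function $k$ on $M$ such that, on
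each leaf $L$,
\[
d(k|_L)=2\Re\eta+\theta|_L,\qquad |\Hol(L)|\int_Le^{-k}\omega=1.
\]
In a local model the second condition reads $\pi_*(e^{-k}\omega)=1$, so $k$
is smooth. Put $u_0=\phi+k$ and $\omega_0=dd^cu_0$. Then $\omega_0$ is an
exact form on $M$, and $\partial u_0=\eta$ along the leaves. Since $\eta$
is holomorphic, $u_0$ splits in each flow box as in \eqref{e:split}. Hence,
in a local model, $\omega_0$ is the pullback of a form on $D$.

We have $e^{-k}\omega=e^{-u_0}\tom$, and $\tom$ is closed. Therefore
\begin{align*}
0=dd^c\pi_*(e^{-k}\omega)
&=\pi_*\bigl((du_0\wedge d^cu_0-\omega_0)\wedge e^{-k}\omega\bigr)\\
&=\pi_*\bigl(du_0\wedge d^cu_0\wedge e^{-k}\omega\bigr)-\omega_0 .
\end{align*}
The last direct image is positive definite on $D$, because $du_0$ vanishes
identically on no fiber. So $\omega_0\geq0$ on $M$, with kernel $T\F$.

Suppose that the zero set $Z$ of $\eta$ is not empty. It is a hypersurface
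which contains no leaf, so its local projections to the transversals have
discrete fibers. Then $\int_Z\omega_0^{n-1}>0$, which is impossible since
$\omega_0$ is exact. Thus $\eta$ has no zeros.

Let $X$ be the holomorphic vector field tangent to $\F$ with $\eta(X)=1$.
The orbits of its flow are the leaves, and the stabilizer of a point is the
period lattice of $\eta$ on its leaf. Near a leaf with trivial holonomy,
this lattice $\Lambda$ is constant. So $\Lambda$ acts trivially on $M$, and
the elliptic curve $\C/\Lambda$ acts locally freely.

Finally, $\partial u_0(X)=1$, so the form
\[
\omega_1=\omega_0+du_0\wedge d^cu_0=e^{-u_0}dd^ce^{u_0}
\]
is positive. It is LCK, with Lee form $-du_0=\theta-dk$. Since
$\iota_X\omega_1=\sqrt{-1}\,\bar\partial u_0$, the vector field dual to
this Lee form is a constant multiple of $\Re X$. The flow of $X$ preserves
$du_0$, and hence $\omega_1$. A closed one-form dual to a Killing field is
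parallel, so $\omega_1$ is Vaisman. \epf

\end{document}
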